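\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage{a4}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{Kummer sandwiches from 2-isogenies in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show by one short construction that every K3 surface with a Shioda--Inose
structure is related to its Kummer surface by a 2-isogeny of elliptic
fibrations. This simplifies the proof of Sch\"utt's sandwich theorem and
removes its restrictions on the degree.
\end{abstract}

\maketitle

\section{Introduction}

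A Shioda--Inose structure presents a K3 surface $X$ as a rational double cover
of a Kummer surface. For products of elliptic curves, Shioda \cite{Sh} found
that the Kummer surface is in turn a double cover of $X$, and Ma \cite{Ma}
deduced from Hodge theory that such a sandwich always exists. Sch\"utt
\cite[Thm.~1]{Sch} realised the two maps geometrically, as a 2-isogeny and its
dual, whenever the transcendental lattice $T_X$ embeds primitively into
$U^2+\langle-2N\rangle$ and $N$ belongs to one of three series:
\begin{enumerate}[(i)]
\item $N$ is a product of primes $\equiv1\bmod4$;
\item $N$ or $N/7$ is a product of primes $\equiv1,2,4\bmod7$;
\item $N=dp_1\cdots p_k$ with primes $p_i\equiv2,8\bmod15$, where either
$d\in\{1,15\}$ and $k$ is odd, or $d\in\{3,5\}$ and $k$ is even.
\end{enumerate}
We give a simpler proof, which needs no condition on $N$.

\begin{Theorem}\label{thm}
Let $N\geq1$ be any integer and $X$ a K3 surface with a primitive embedding
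$T_X\hookrightarrow U^2+\langle-2N\rangle$. Then $X$ has an elliptic fibration
\begin{equation}\label{eq:X}
X:\quad y^2=x\bigl(x^2+a(t)x+b(t)\bigr),\qquad \deg a\leq4,\quad\deg b\leq8,
\end{equation}
such that the 2-isogenous K3 surface
\begin{equation}\label{eq:Y}
Y:\quad y^2=x\bigl(x^2-2a(t)x+a(t)^2-4b(t)\bigr)
\end{equation}
is a Kummer surface, and the isogenies $\phi:X\dashrightarrow Y$ and
$\hat\phi:Y\dashrightarrow X$,
\begin{equation}\label{eq:phi}
\phi(x,y)=\Bigl(\frac{y^2}{x^2},\frac{y(b-x^2)}{x^2}\Bigr),\qquad
\hat\phi(x,y)=\Bigl(\frac{y^2}{4x^2},\frac{y(a^2-4b-x^2)}{8x^2}\Bigr),
\end{equation}
form a sandwiched Shioda--Inose structure.
\end{Theorem}

The proof in \cite{Sch} starts from three 4-dimensional families. For each of
them it computes the transcendental lattice, determines the lattice
enhancements, finds the discriminant of the quotient from its singular fibres
and sections, and reaches higher Picard numbers by specialisation. We work on
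the given surface $X$ instead, whatever its Picard number. From a way of writing
$4N$ as a sum of eight squares we write down a fibre class, see \eqref{eq:F}.
Translation by a section of this fibration interchanges two copies of $E_8$ in
$\NS(X)$, and this identifies the quotient. No moduli spaces, discriminant forms
or heights are needed, and the singular fibres do not have to be determined.

Section \ref{s:SI} discusses earlier work and lists the standard facts that we
use. Section \ref{s:proof} contains the whole proof of Theorem \ref{thm}.
Section \ref{s:series} is a complement: it reads off the shape of $b(t)$ from
the eight squares, and so recovers the equations of Sch\"utt's three families.
All K3 surfaces are complex and projective; for $X$, projectivity follows from
the hypothesis on $T_X$.

\section{Shioda--Inose structures and 2-isogenies}\label{s:SI}

We write $U$ for the hyperbolic plane, $L(2)$ for the lattice $L$ with doubled
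form, and $\Lambda=U^3+E_8^2$ for the K3 lattice. A root is a vector of square
$-2$. A \emph{Nikulin involution} of a K3 surface $X$ is an involution $\iota$
that preserves the holomorphic 2-form. The minimal resolution $Y$ of $X/\iota$
is again a K3 surface. The quotient map $\phi:X\dashrightarrow Y$ is a
\emph{Shioda--Inose structure} if $Y$ is a Kummer surface and $\phi_*$ induces a
Hodge isometry $T_X(2)\cong T_Y$ \cite{SI,Mo}. It is \emph{sandwiched} if $X$ is
also the resolved quotient of $Y$ by a Nikulin involution.

Morrison \cite[Thm.~6.3]{Mo} proved that $X$ has a Shioda--Inose structure
exactly when the hypothesis of Theorem \ref{thm} holds for some $N$. Thus
Theorem \ref{thm} is a geometric form of Ma's theorem in its full generality.
We use neither of these two results. To our knowledge, sandwiches given by
2-isogenies were previously known for the following values of $N$:

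\begin{center}
\begin{tabular}{ll}
$N=1$ & Kumar \cite{Ku}\\
$N=2$ & van Geemen and Sarti \cite{vGS}\\
$N=3,5,7$ & Koike \cite{Ko}\\
$N$ as in (i)--(iii) & Sch\"utt \cite{Sch}
\end{tabular}
\end{center}

The idea of obtaining the sandwich from a 2-torsion section comes from these
papers, and our classes $r_i$ in \eqref{eq:F} are modelled on the eight
reducible fibres of the general fibration \eqref{eq:X}, studied in
\cite[\S4]{vGS}. The interchange of two copies of $E_8$, and the discriminant
count repeated in \ref{ss:Kummer}, are Morrison's \cite[Thm.~5.7]{Mo}. The way
we find an invariant ample class goes back to Nikulin \cite[\S4]{N1}. In the
direction opposite to ours, Garbagnati \cite[\S3]{Ga} starts from translation
by a 2-torsion section and finds two copies of $E_8$ in $H^2(X,\Z)$ that it
interchanges.

We shall use the following standard facts.
\begin{enumerate}[(A)]
\item An even lattice of signature $(2,n)$ with $n\leq3$ has a unique primitive
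embedding into $\Lambda$ up to isometries of $\Lambda$ \cite[Thm.~1.14.4]{N2}.

\item The ample cone of a K3 surface $X$ is one of the chambers cut out of the
positive cone by the roots of $\NS(X)$, and its walls correspond to the smooth
rational curves. A primitive nef class of square zero is the fibre class of a
genus one fibration \cite[Ch.~8, \S2 and Ch.~2, \S3]{Hu}.

\item Let $X_v$ be a reducible fibre of an elliptic surface with section. Its
components span, modulo the fibre class, a negative-definite root lattice $R_v$.
The simple components form a group $G_v$, the component group of the N\'eron
model, with identity $\Theta_0$. If $\Theta^*$ denotes the linear form
``coefficient of $\Theta$'', then $\Theta\mapsto\Theta^*-\Theta_0^*$ is a group
isomorphism $G_v\cong R_v^\vee/R_v$ \cite[\S9.6, Thm.~1]{BLR}.

\item A Nikulin involution has eight fixed points. The primitive closure in
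$H^2(Y,\Z)$ of the span of the eight exceptional curves on the resolved quotient
$Y$ has discriminant $2^6$ \cite{N1}, \cite[\S5]{Mo}.

\item If $Y$ is a K3 surface and $T_Y$ embeds primitively into $U(2)^3$, then
$Y=\Km(A)$ for an abelian surface $A$ \cite[\S4]{Mo}, \cite[Ch.~14, \S3]{Hu}.
\end{enumerate}
The Torelli theorem enters only through (E), which is also how the Kummer
surface is recognised in \cite{Sch}.

\section{The construction}\label{s:proof}

Let $X$ and $N$ be as in Theorem \ref{thm}.

\subsection{Lattice set-up}

Give $\Q^8$ the form $-\sum z_iz_i'$ and the standard basis $e_1,\dots,e_8$.
Then $E_8$ consists of the vectors in $\Z^8\cup(\frac12+\Z)^8$ with even
coordinate sum.

\begin{Lemma}\label{lem:c}
There is a vector $c\in\Z^8\cup(\frac12+\Z)^8$ such that $\sum c_i^2=N$, the sum
$\sum c_i$ is odd, and no odd prime divides all the $2c_i$.
\end{Lemma}

\begin{proof}
If $N$ is odd, write $N-1=m_1^2+\dots+m_4^2$ (Lagrange) and take
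$c=(1,m_1,m_2,m_3,m_4,0,0,0)$. If $N$ is even, then $4N-5\equiv3\bmod8$ is a sum
of three odd squares $m_1^2+m_2^2+m_3^2$ (Gauss). Take
$c=\frac12(\pm1,1,1,1,1,m_1,m_2,m_3)$, with the sign that makes the sum odd.
\end{proof}

Fix any such $c$. Then $c\pm e_i\in E_8$ but $c\notin E_8$, and so $2c$ is a
primitive vector of $E_8$.

Write the elements of $\Lambda=U^3+E_8+E_8$ as triples, and put
$g(u,z,z')=(u,z',z)$. Let $h=(1,N)$ in the last copy of $U$. Then $h^2=2N$, and
the orthogonal complement of $h$ in $U^3$ is $U^2+\langle-2N\rangle$. By (A)
there is a marking $H^2(X,\Z)=\Lambda$ with
\begin{equation}\label{eq:T}
T_X\subset U^3\cap h^\perp.
\end{equation}
Thus $g$ preserves $\NS(X)$, and $\NS(X)$ contains $\Z h+E_8^2$. In particular
it contains
\begin{equation}\label{eq:F}
F=(2h,\,2c,\,2c)\qquad\text{and}\qquad r_i=(h,\,c+e_i,\,c-e_i),\quad i=1,\dots,8.
\end{equation}
We have $gF=F$ and $F^2=8N-4N-4N=0$. The vectors $r_i-\frac12F=(0,e_i,-e_i)$
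have square $-2$ and form an orthogonal basis of the $(-1)$-eigenspace of $g$ on
$\Lambda\otimes\Q$. Hence the $r_i$ are mutually orthogonal roots in
$F^\perp\subset\Lambda$, and
\begin{equation}\label{eq:g}
g\text{ acts on }K=F^\perp/\Z F\text{ as the product of the reflections in }
r_1,\dots,r_8.
\end{equation}

\subsection{Elliptic fibration}

\begin{Lemma}\label{lem:nef}
The marking in \eqref{eq:T} can be chosen so that $F$ is nef and $g$ fixes an
ample class.
\end{Lemma}

\begin{proof}
The anti-invariant vectors $(0,z,-z)$ of $\Lambda$ have square divisible by $4$.
So no root of $\NS(X)$ is orthogonal to the whole invariant lattice $\NS(X)^g$.
The hyperplanes orthogonal to roots are locally finite near $h$. Perturbing $h$
and rescaling, we therefore find $D\in\NS(X)^g$ with $D^2>0$ and $D.F>0$ that is
orthogonal to no root of $\NS(X)$.

Condition \eqref{eq:T} is preserved if we change the marking by $-1$ or by
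reflections in smooth rational curves; the classes $F$, $D$ and the isometry $g$
move with the marking. Fix an ample class $H$ on $X$, and choose the sign so
that $F.H$ and $D.H$ are positive. Reflections keep them positive, so we can
make the pair $(F.H,D.H)$ lexicographically minimal. Reflecting in a smooth
rational curve $C$ then shows that $F.C\geq0$, and that $D.C>0$ if $F.C=0$. Thus
$F$ is nef. By Riemann--Roch $D$ is effective, so it is negative on only
finitely many curves. Hence the invariant class $D+mF$ is ample for $m\gg0$.
\end{proof}

Fix such a marking. By (B), $g$ preserves the ample cone and permutes the
classes of smooth rational curves. Since $2c$ is primitive in the unimodular
lattice $E_8$, some class $(0,z,0)\in\NS(X)$ has product $1$ with $F$. So $F$ is
primitive and defines a genus one fibration $X\to\PP^1$. The generic fibre has a
divisor of degree one, and hence a rational point. We take the corresponding
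section $O$ as zero section.

\subsection{Two-torsion section}

The class $P=gO$ is that of a smooth rational curve with $P.F=1$, so it is
another section. Let $\iota$ be translation by $P$. Like any translation, it is
an automorphism of $X$ that preserves the holomorphic 2-form.

\begin{Proposition}\label{prop:iota}
We have $\iota_*=g$. In particular, $P$ has order two.
\end{Proposition}

\begin{proof}
Both isometries fix $F$ and send $O$ to $P$. As $\langle F,O\rangle^\perp$ maps
isomorphically onto $K$, it suffices to compare them on $K$. Let
$R=\bigoplus_vR_v\subset K$ be the sublattice spanned by the fibre components.
By Riemann--Roch, a root of $\NS(X)$ orthogonal to $F$ is effective up to sign,
and hence supported on fibres. So each $r_i$ is a root of one of the $R_v$.

On $R^\perp\subset K$, the isometry $g$ is trivial by \eqref{eq:g}. The
translation $\iota$ acts trivially on $T_X$ and on the divisor classes of degree
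zero of the generic fibre. Hence $(\iota_*-1)K\subset R\otimes\Q$. Since
$\iota_*$ preserves $R^\perp$, it is trivial there as well.

Now consider a reducible fibre $X_v$. By \eqref{eq:g}, $g$ preserves $R_v$, so
it permutes the components of $X_v$. Reflections in roots act trivially on
$R_v^\vee/R_v$, and therefore so does $g$. By (C) this says that
$g\Theta-g\Theta_0=\Theta$ in the group $G_v$, for every simple component
$\Theta$. As $g\Theta_0$ is the component met by $P$, we see that $g$ and
$\iota$ permute the simple components in the same way. A symmetry of an extended
Dynkin diagram is determined by its effect on the vertices of multiplicity one.
So $g=\iota_*$ on $R$, and hence on $K$.

Finally $\iota_*P=g^2O=O$, so $P$ is 2-torsion, and $P\neq O$ because $g\neq1$.
\end{proof}

\subsection{Kummer surface}\label{ss:Kummer}

Let $\phi:X\dashrightarrow Y$ be the resolved quotient by the Nikulin involution
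$\iota$.

\begin{Proposition}\label{prop:Km}
The map $\phi_*$ induces a Hodge isometry $T_X(2)\cong T_Y$, and $Y$ is a Kummer
surface.
\end{Proposition}

\begin{proof}
After blowing up the eight fixed points, $\phi$ becomes a double cover. The
projection formula shows that $\phi_*\Lambda$ lies in the orthogonal complement
$M\subset H^2(Y,\Z)$ of the eight exceptional curves, and that
\[
\phi_*\xi\,.\,\phi_*\eta=\xi.(\eta+g\eta)\qquad(\xi,\eta\in\Lambda).
\]
Hence $\phi_*$ maps $U^3+E_8+0$ bijectively onto a sublattice of $M$ isometric
to $U(2)^3+E_8$. This has rank $14$ and discriminant $\pm2^6$. By (D) the same
holds for $M$, so the two lattices are equal. It follows that $\phi_*$
identifies $U(2)^3$ with a \emph{primitive} sublattice of $H^2(Y,\Z)$.

Now $T_X\subset U^3$, and $\phi_*$ takes $H^{2,0}(X)$ to $H^{2,0}(Y)$. On either
surface, the transcendental lattice is the smallest primitive sublattice whose
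complex span contains $H^{2,0}$. Therefore $\phi_*T_X=T_Y$, and (E) applies
to $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

By Proposition \ref{prop:iota} the fibration $|F|$ has a 2-torsion section $P$.
Moving $P$ to $(0,0)$ in a minimal Weierstrass model gives \eqref{eq:X}. The
quotient by $\iota$ is then \eqref{eq:Y}, and \eqref{eq:phi} are the usual
formulas for the 2-isogeny and its dual \cite[Example III.4.5]{Si}. By
Proposition \ref{prop:Km}, $\phi$ is a Shioda--Inose structure. The dual
$\hat\phi$ is the quotient of $Y$ by translation by its own section $(0,0)$,
which is again a Nikulin involution. So the structure is sandwiched. \qed

\section{The three series}\label{s:series}

\subsection{Weierstrass form}

The vector $c$ can be seen in the equation \eqref{eq:X}. Regard $a$ and $b$ as
binary forms of degrees $4$ and $8$, and define $t_i\in\PP^1$ by
$r_i\in R_{t_i}$.

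\begin{Proposition}\label{prop:b}
The divisor of $b$ is $t_1+\dots+t_8$. Let $i\neq j$. If $c_i=\pm c_j$, then
$t_i=t_j$. If $c_i=c_j=0$, then moreover $a(t_i)=0$.
\end{Proposition}

\begin{proof}
Suppose that $\iota$ interchanges $p$ pairs of components of the fibre $X_v$ and
has $k$ fixed points on it. Then $p$ is the rank of the anti-invariant part of
$R_v$. By \eqref{eq:g}, this is the number of $i$ with $t_i=v$. The topological
Euler numbers of the fibres satisfy
\[
2\chi(Y_v)=\chi(X_v)+3k,\qquad \chi(Y_v)=\chi(X_v)+k-p.
\]
The first equality holds because $Y_v$ arises from $X_v/\iota$ by replacing $k$
points by copies of $\PP^1$. The second holds because $\chi$ minus the number of
components depends only on the reduction type (good, multiplicative or
additive), which is invariant under isogeny. Up to constants, \eqref{eq:X} and
\eqref{eq:Y} have discriminants $b^2(a^2-4b)$ and $b(a^2-4b)^2$. These have
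degree $24$, so both models are minimal, and
\[
3p=2\chi(X_v)-\chi(Y_v)=3\ord_v b.
\]

If $c_i=\pm c_j$, then the root $(0,e_i\mp e_j,0)$ is orthogonal to $F$, but not
to $r_i$ or $r_j$. So all three roots lie in the same $R_v$. If $c_i=c_j=0$,
then $r_i$ and the three roots $(0,e_i\pm e_j,0)$, $(0,0,e_i+e_j)$ span a copy
of $D_4$ in $R_{t_i}$. No $A_n$ contains $D_4$, so the fibre is additive and
$a(t_i)=0$.
\end{proof}

\subsection{Sch\"utt's families}

By the classical theory of binary forms, an integer $N$ as in (i), (ii) or (iii)
is represented with coprime $m,n$ by the corresponding form in the table below.
In (i), $m+n$ is odd because $N$ is. In (ii) we can take $m$ odd, replacing it
by $-m-n$ if necessary. In (iii) we can take $n$ odd by symmetry. The vector $c$
in the table then satisfies the conditions of Lemma \ref{lem:c}; an exponent
$[k]$ means that the entry occurs $k$ times. We place $t_8$ at $\infty$, and
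Proposition \ref{prop:b} gives the last column, with $\deg\ell\leq1$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & N & c & \text{equation \eqref{eq:X}}\\ \hline
\text{(i)} & m^2+n^2 & (m,\,n,\,0^{[6]}) & \deg a\leq3,\ \deg b\leq2\\
\text{(ii)} & m^2+mn+2n^2 & \frac12(2m+n,\,n^{[7]}) & b=\ell(t)\\
\text{(iii)} & 2m^2+mn+2n^2 & \frac12\bigl((m-n)^{[3]},\,(m+n)^{[5]}\bigr)
 & b=\ell(t)^3
\end{array}
\]
These are the three 4-dimensional families of \cite{Sch}, including their
degenerate members. The general members have reducible fibres $I_8^*+2I_2$,
$I_{14}+I_2$ and $I_{10}+I_6$ respectively.

\subsection{Example: $N=6$}

The smallest integer outside the three series is $6$. Here we can take
$c=\frac12(3,3,1,1,1,1,1,-1)$. So every K3 surface $X$ with a primitive
embedding $T_X\hookrightarrow U^2+\langle-12\rangle$ has an equation
\[
y^2=x(x^2+ax+\ell^2),\qquad\deg a\leq4,\quad\deg\ell\leq1,
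\]
such that $y^2=x(x-a-2\ell)(x-a+2\ell)$ is a Kummer surface sandwiching $X$.

\end{document}
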